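\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Axial-tensor Mesons at $T\neq0$: the Operator Expansion through Dimension Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{We derive the thermal operator product expansion for the currents of the $2^{--}$ mesons $\rho_2$, $\omega_2$ and $\phi_2$, at order $\alpha_s$ in dimension four and at tree level in dimension six. The tree-level energy-momentum term of earlier thermal sum rules is absent. We compute the quark and gluon terms that replace it, for all five helicities and any momentum. They fix the thermal correction to the spectral density at high frequency, which at rest in a weakly coupled plasma is $5\pi\alpha_sT^4/27$. The resulting sum rules give the shifts of masses and decay constants with no assumed temperature law for the continuum threshold. For a gas of massless pions and a pole plus continuum spectrum, the $\rho_2$ and $\omega_2$ masses shift by about $-(1.3+9.6\,K/0.1\,\mathrm{GeV}^2)(T/120\,\mathrm{MeV})^4$~MeV. Here $K$ is a twist-four pion matrix element, which we identify but do not compute.}
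\PACS{{14.40.-n}{Mesons} \and {11.55.Hx}{Sum rules} \and {11.10.Wx}{Finite-temperature field theory}}
\maketitle

\section{Introduction}

Hadronic matter crosses over into a quark-gluon plasma near $T_c\simeq155$~MeV, and heavy-ion collisions probe both sides of this transition. Thermal QCD sum rules \cite{SVZ,BS,HKL} relate the modification of a meson in such matter to expectation values of local operators. For vector mesons the operator product expansion (OPE) is known through dimension six, and the dependence on polarization is now being studied \cite{MGH}. Tensor mesons have also been proposed as probes of spin in these collisions \cite{Park}.

The vacuum OPE for spin two goes back to Aliev and Shifman \cite{AS}. The $2^{--}$ channel was analyzed in Ref.~\cite{Chen}, and recently at next-to-leading order (NLO) in Ref.~\cite{LLJ}. The thermal studies known to us are much less complete. Azizi et al.\ \cite{Azizi} treated the $2^{++}$ mesons, and S\"ung\"u, T\"urkan, Sertbakan and Veli Veliev \cite{Sungu} treated the $2^{--}$ nonet. Both used a quark propagator expanded to dimension five, with no gluon operators and a single Lorentz structure. Ref.~\cite{Sungu} imposed $s_0(T)\propto\langle\bar qq\rangle_T^{2/3}$ on the continuum threshold. It found masses and decay constants that are flat up to 120~MeV, and ground-state masses that are lower by $9$--$10\%$ at $T_c$.

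The closest systematic work is that of Caron-Huot \cite{CH} on the conserved stress tensor. He noted that the tree-level quark terms in the shear channel begin at dimension six. He also showed that logarithms in the OPE determine the spectral function at high frequency. In the shear channel he left one logarithm, associated with a contact term, undetermined. For the non-conserved currents of the $2^{--}$ mesons, a logarithm of this type is the leading thermal effect.

In this work we compute that logarithm, the other dimension-four term of order $\alpha_s$, and the tree-level terms of dimension six. To our knowledge all the non-scalar coefficients are new. The scalar ones belong to the vacuum expansion \cite{AS,LLJ}.

Section 2 presents the OPE and the sum rules. Section 3 evaluates them in a pion gas, and section 4 discusses the results and their limits. The Wilson coefficients are derived in the appendix.

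\section{Thermal QCD sum rules}

We consider a homogeneous, isotropic medium with four-velocity $u$ and zero chemical potentials. The retarded correlator is
\begin{equation}
\Pi_\lambda(q)=i\int d^4x\,\mathrm e^{iq\cdot x}\theta(x^0)
\big\langle[J(x),J^\dagger(0)]\big\rangle_T ,
\end{equation}
with the current
\begin{equation}\label{J}
J=\varepsilon^{\mu\nu}\,\bar\psi\,\tau\gamma_\mu\gamma_5\,
\tfrac i2\big(\overrightarrow D_\nu-\overleftarrow D_\nu\big)\psi .
\end{equation}
The polarization $\varepsilon$ has helicity $\lambda$ and unit norm. It is symmetric, traceless and orthogonal to $q$. The flavour matrix $\tau$ is real and diagonal, with $\mathrm{tr}\,\tau^2=1$. For $\rho_2$, $\omega_2$ and $\phi_2$ we take
\[
\tau=\frac{\mathrm{diag}(1,-1,0)}{\sqrt2},\quad
\frac{\mathrm{diag}(1,1,0)}{\sqrt2},\quad \mathrm{diag}(0,0,1).
\]
The OPE below holds equally for the singlet and octet choices of Ref.~\cite{Sungu}. The Lorentz structure used there, $\frac12(g_{\mu\alpha}g_{\nu\beta}+g_{\mu\beta}g_{\nu\alpha})$, has $\Pi_{\pm2}$ as its coefficient. We write $s=q^2=-Q^2$ and $\rho=\mathrm{Im}\,\Pi/\pi$.

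\subsection{Physical side}

For a meson at rest we use the standard model of the spectrum,
\begin{equation}\label{ansatz}
\rho(s)=r\,\delta(s-m^2)+(cs^2+b)\,\theta(s-s_0),\quad r=f^2m^6 ,
\end{equation}
where $c$ and $b$ are given by the OPE. There is no scattering term from $\langle\pi|J|\pi\rangle$, because two momenta cannot form a symmetric pseudotensor.

For massless $u$ and $d$ quarks, chiral symmetry fixes the order $T^2$. We apply the argument of Dey, Eletsky and Ioffe \cite{DEI}, in which a soft pion acts on a current as an axial charge. These charges commute with the $\omega_2$ and $\phi_2$ currents. They rotate the $\rho_2$ current into the $a_2$ current, which is Eq.~(\ref{J}) without $\gamma_5$. The isoscalar correlators are therefore unchanged at this order, while
\begin{equation}\label{mix}
\Pi_{\rho_2}^T=(1-\xi)\Pi_{\rho_2}^0+\xi\,\Pi_{a_2}^0,\qquad
\xi=\frac{T^2}{6F_\pi^2}.
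\end{equation}
No mass moves at order $T^2$, and the decay constants of $\rho_2$ and its excitations are multiplied by $1-\xi/2$.

At order $T^4$ one replaces $\xi$ by $\xi(1-\xi/2)$, and the remainder is linear in the energy-momentum tensor of the pions \cite{EI}. For $\rho_2$ we apply Eq.~(\ref{ansatz}) after subtracting this mixing from both sides of the sum rule.

\subsection{QCD side}

Let $T_f^{\mu\nu}$ and $T_g^{\mu\nu}$ be the traceless energy-momentum tensors of flavour $f$ and of the gluons. Put $T_q=\sum_f\tau_f^2T_f$, and let $e_q$ and $e_g$ be the thermal averages of $T_q^{00}$ and $T_g^{00}$. Our main result is
\begin{align}\label{OPE}
\Pi_\lambda={}&-(cQ^4+b_\lambda)\ln Q^2\nonumber\\
&+\frac{\alpha_s}{\pi}\frac{q_\mu q_\nu}{Q^2}
\Big\langle\frac{22}{27}T_q^{\mu\nu}+\frac7{18}T_g^{\mu\nu}\Big\rangle
+\Pi^{(6)},
\end{align}
where $c=3/(160\pi^2)$ and
\begin{align}\label{b}
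b_\lambda=\frac{\alpha_s}{18\pi}\Big\{&\Big[1+\frac23(4-\lambda^2)\frac{\mathbf q^2}{s}\Big](8e_q+e_g)\nonumber\\
&-\langle G^2\rangle+32\sum_f\tau_f^2m_f\langle\bar\psi_f\psi_f\rangle\Big\}.
\end{align}
We omit contact terms and the $T$-independent corrections to the unit operator.

The dimension-six term, at tree level and for massless quarks, is
\begin{equation}\label{Pi6}
\Pi^{(6)}=\frac2{Q^4}\big\langle\bar\psi\tau^2\Gamma\slashed q\slashed P\slashed q\,\Gamma\psi\big\rangle
-\frac{\varepsilon^{\mu\alpha}\varepsilon^\nu{}_\alpha}{Q^2}\langle X_{\mu\nu}\rangle .
\end{equation}
Here $\varepsilon$ is taken real, $P_\mu=iD_\mu$ and $\Gamma=\varepsilon^{\mu\nu}\gamma_\mu P_\nu$. To reduce it we need the operators
\begin{align}
X_{\mu\nu}&=g^2(\bar\psi\tau\gamma_\mu\gamma_5t^a\psi)(\bar\psi\tau\gamma_\nu\gamma_5t^a\psi),\nonumber\\
C_{\mu\nu}&=g\,\bar\psi\tau^2\gamma^\alpha(D_\mu G_{\nu\alpha})\psi,\nonumber\\
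Y_{\mu\nu}&=\tfrac12g\,\bar\psi\tau^2\{P_\mu,\tilde G_{\nu\alpha}\}\gamma^\alpha\gamma_5\psi,\nonumber\\
V_{\mu\nu}&=g\,\bar\psi\tau^2\gamma_\mu(D^\alpha G_{\alpha\nu})\psi,\nonumber\\
O_{\mu\nu\alpha\beta}&=\mathcal{ST}\,\bar\psi\tau^2\gamma_\mu P_\nu P_\alpha P_\beta\psi .
\end{align}
The symbol $\mathcal{ST}$ takes the symmetric traceless part, and sign conventions are fixed in appendix~\ref{a4}. At rest $\Pi^{(6)}=c_6/Q^2$, with
\begin{align}
c_6&=\Big\langle-\frac14X^\mu{}_\mu+\Omega_{00}-\frac45O_{0000}\Big\rangle,\label{c6}\\
\Omega_{\mu\nu}&=\mathcal{ST}\Big(\frac13X-\frac23C-\frac12Y-\frac34V\Big)_{\mu\nu}.\label{Om}
\end{align}
For the $a_2$ current, drop $\gamma_5$ in $X$ and replace $32$ by $-16$ in Eq.~(\ref{b}).

These formulas correct the expansion of Ref.~\cite{Sungu} in two places. That work has a term $4\langle u\Theta^fu\rangle(q\cdot u)^2/(3q^2)$ of order $\alpha_s^0$, where $\Theta^f$ is the quark energy-momentum tensor. Ref.~\cite{Azizi} has a similar term. By Eq.~(\ref{OPE}) this structure first appears at order $\alpha_s$, as $-(88\alpha_s/81\pi)\,e_q(q\cdot u)^2/q^2$. In addition, the perturbative density of Ref.~\cite{Sungu} is twice $cs^2$ for the same current. Our $c$ agrees with Refs.~\cite{Azizi,CH}.

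The logarithm in Eq.~(\ref{OPE}) gives the thermal change of the spectral density at large $s$,
\begin{equation}\label{tail}
\delta\rho_\lambda(s)\simeq\delta b_\lambda .
\end{equation}
As in Ref.~\cite{CH}, this assumes that $\rho$ has an asymptotic expansion in powers and logarithms. It needs no model of the spectrum and holds in either phase. The operators and $\alpha_s$ are evaluated at the scale $\sqrt s$.

In a weakly coupled plasma $e_q=7\pi^2T^4/20$ and $e_g=8\pi^2T^4/15$, while the scalar terms are of higher order. Hence
\begin{equation}\label{qgp}
\delta\rho_\lambda\simeq\frac{5\pi}{27}\alpha_sT^4
\Big[1+\frac23(4-\lambda^2)\frac{\mathbf q^2}{s}\Big].
\end{equation}

For three massless flavours at any $T$, the tail can be written in terms of the energy density $\mathcal E$ and the pressure $\mathcal P$. The trace anomaly gives $\delta\langle\alpha_sG^2/\pi\rangle=-\frac89(\mathcal E-3\mathcal P)$. As $s\to\infty$, evolution slowly drives $e_q$ and $e_g$ to the fractions $3/25$ and $16/25$ of $\frac34(\mathcal E+\mathcal P)$. With each coefficient at its leading order,
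\begin{align}\label{eos}
\delta\rho_\lambda\to{}&\frac4{81}(\mathcal E-3\mathcal P)\nonumber\\
&+\frac{\alpha_s}{15\pi}(\mathcal E+\mathcal P)
\Big[1+\frac23(4-\lambda^2)\frac{\mathbf q^2}{s}\Big].
\end{align}

\subsection{Mass and decay constant sum rules}

At rest $b_\lambda=b$ for every helicity. The second term of Eq.~(\ref{OPE}) is then a constant, which the Borel transformation removes. Define
\[
I_n=\int_0^{s_0}ds\,s^n\mathrm e^{-s/M^2},\qquad R=r\,\mathrm e^{-m^2/M^2}.
\]
Equating the two sides gives
\begin{equation}\label{sr}
R=cI_2+bI_0+c_6,\qquad m^2R=cI_3+bI_1 .
\end{equation}

We now let $r$, $m^2$ and $s_0$ all vary independently, to first order. Differentiating the varied sum rule with respect to $1/M^2$ shows that, for $w(s)$ a polynomial times $\mathrm e^{-s/M^2}$,
\begin{align}\label{lin}
\delta r\,w(m^2)+r\,\delta m^2w'(m^2)-(cs_0^2+b)\,\delta s_0\,w(s_0)\nonumber\\
=\delta b\int_0^{s_0}w\,ds+\delta c_6\,w(0).
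\end{align}
The threshold shift drops out if $w(s_0)=0$, as for the pinched weights used in $\tau$ decay \cite{LP}. The polynomials $(s-m^2)(s_0-s)$ and $s_0-s$ give
\begin{align}
\delta m^2&=-\frac{W\delta b+m^2s_0\,\delta c_6}{R(s_0-m^2)},\label{dm}\\
\frac{\delta r}{r}&=\Big(\frac1{M^2}+\frac1{s_0-m^2}\Big)\delta m^2\nonumber\\
&\quad+\frac{(s_0I_0-I_1)\delta b+s_0\delta c_6}{R(s_0-m^2)},\label{dr}
\end{align}
where $W=m^2s_0I_0-(m^2+s_0)I_1+I_2$. The decay constant follows from $\delta f/f=\delta r/2r-3\delta m/m$.

\section{Numerical Analysis}

All numbers in this section are direct evaluations of the closed formulas above.

In the vacuum we take $\langle\alpha_sG^2/\pi\rangle=0.012~\mathrm{GeV}^4$ and $\alpha_s\langle\bar qq\rangle^2=1.8\times10^{-4}~\mathrm{GeV}^6$ \cite{SVZ}. Factorization gives $c_6=-\frac{4\pi}9\alpha_s\langle\bar qq\rangle^2$. We neglect quark masses, so $\phi_2$ differs from $\omega_2$ in the vacuum only through $s_0$.

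We use $M^2=1.7~\mathrm{GeV}^2$ and choose the thresholds in Table~\ref{t1} to reproduce the expected masses. These are 1.70~GeV for $\rho_2$ and $\omega_2$ in the Regge analysis \cite{Guo}, and $1.74(10)$ and $1.89(8)$~GeV for light and strange quarks at NLO \cite{LLJ}.

\begin{table}[h]
\caption{Vacuum quantities and the slopes from Eq.~(\ref{dm}), in GeV units, at $M^2=1.7~\mathrm{GeV}^2$.}\label{t1}
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & $\rho_2,\ \omega_2$ & $\phi_2$\\
\hline
$s_0$ & 4.0 & 5.0\\
$I_0,\ I_1$ & 1.538, 1.969 & 1.610, 2.289\\
$I_2,\ I_3$ & 4.107, 10.60 & 5.537, 17.02\\
$10^3R$ & 6.53 & 9.19\\
$m$ & 1.70 & 1.83\\
Pole contribution & 38\% & 53\%\\
$\partial m/\partial b$ & $-336$ & $-241$\\
$\partial m/\partial c_6$ & $-467$ & $-302$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

We treat the medium as a gas of massless pions, with energy density $e_\pi=\pi^2T^4/10$. Through order $T^4$, the scalar operators contribute only to the mixing already subtracted. The spin-four operator is of order $T^6$. What remains is
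\begin{equation}
\delta b=\frac{\alpha_s}{18\pi}(8x_q+x_g)\,e_\pi,\qquad \delta c_6=K\,e_\pi .
\end{equation}
Here $x_g$ is the gluon momentum fraction of the pion, and $x_q=\sum_f\tau_f^2x_f$ includes antiquarks. For each current, $K$ is defined by the charge-averaged matrix element
\begin{equation}
\langle\pi(k)|\Omega_{\mu\nu}|\pi(k)\rangle=2K\,k_\mu k_\nu .
\end{equation}

At the scale $m_c$ the valence, sea and gluon fractions are $0.54$, $0.16$ and $0.29$ \cite{JAM}. With a flavour-symmetric sea, $8x_q+x_g$ is $2.9$ for $\rho_2$ and $\omega_2$, and $0.72$ for $\phi_2$. We set $\alpha_s=0.38$. The results are in Table~\ref{t2}.

\begin{table}[h]
\caption{Leading thermal shifts. Here $t=T/120~\mathrm{MeV}$, $\hat K=K/0.1~\mathrm{GeV}^2$ and $F_\pi=92$~MeV.}\label{t2}
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & $\delta m$ (MeV) & $\delta f/f$ at order $T^2$\\
\hline
$\rho_2$ & $-(1.3+9.6\hat K_\rho)\,t^4$ & $-0.14\,t^2$\\
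$\omega_2$ & $-(1.3+9.6\hat K_\omega)\,t^4$ & 0\\
$\phi_2$ & $-(0.24+6.2\hat K_\phi)\,t^4$ & 0\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Suppose that $|K|\le0.1~\mathrm{GeV}^2$, a natural size for a twist-four matrix element. Then at 120~MeV all three masses move by less than $1\%$, and Eqs.~(\ref{dm}) and (\ref{dr}) change $f$ by less than $0.2\%$. Every operator in $K_\phi$ contains strange quarks, so the Zweig rule should suppress it.

Lowering $M^2$ to $1.4~\mathrm{GeV}^2$ in the first column of Table~\ref{t1} raises the pole contribution to $49\%$ and gives $m=1.69$~GeV. The slopes become $-440$ and $-660$. The NLO correction to $c$ is also sizeable \cite{LLJ}. The mass coefficients should therefore be trusted only to about a factor of two.

\section{Summary and Discussion}

Equations (\ref{OPE})--(\ref{Om}) give the thermal OPE of the $2^{--}$ currents at order $\alpha_s$ in dimension four and at tree level in dimension six. They include the gluon operators and the dependence on helicity and momentum. They also determine the spectral tail, Eqs.~(\ref{tail})--(\ref{eos}). None of this relies on a hadronic model.

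These results change the conclusions of Ref.~\cite{Sungu}. Once the tree-level energy-momentum term is removed, the $\rho_2$ sum rule of that work depends on $T$ only through $s_0(T)$ and terms proportional to $m_{u,d}$. In the chiral limit $\langle\bar qq\rangle_T\propto1-T^2/8F_\pi^2$ \cite{GL}, so the assumed threshold law gives $\delta s_0/s_0=-T^2/12F_\pi^2$. This would shift the masses at order $T^2$, which chiral symmetry forbids. Equation~(\ref{dm}) needs no such law. It gives shifts of order $T^4$, and at order $T^2$ only the isovector decay constants change.

The mass shifts in Table~\ref{t2} are estimates and not theorems. They neglect operators of dimension eight, the pion mass and heavier thermal hadrons. They also rest on Eq.~(\ref{ansatz}), which omits widths and the absorption of thermal pions into lighter mesons. We have not determined $K$, and it may control both the size and the sign of the shift. We make no prediction for the masses near $T_c$. A lattice calculation of the single operator $\Omega_{\mu\nu}$ in the pion would supply the missing input at low temperature.

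\appendix
\section{Wilson coefficients and thermal spectral densities}

\subsection{Tree level}\label{a1}

Since $\varepsilon^{\mu\nu}q_\nu=0$, total derivatives drop out of $J$, and its vertex is $\tau\Gamma\gamma_5$. In a tree graph a single line carries the hard momentum. For a massless quark line the two $\gamma_5$ cancel, and the graphs give
\[
-\bar\psi\tau^2\Gamma\frac1{\slashed q+\slashed P}\Gamma\psi+(q\to-q),
\]
where
\[
\frac1{\slashed q+\slashed P}=\frac{\slashed q}{q^2}-\frac{\slashed q\slashed P\slashed q}{q^4}+\dots
\]
Each $\Gamma$ contains a derivative of soft fields. Every operator therefore has dimension at least five, and this remains true with quark masses. The dimension-five term is odd in $q$ and cancels. The next term is the first part of Eq.~(\ref{Pi6}).

The hard line can instead be a gluon, emitted from the covariant derivative in one current and absorbed in the other. Its source is $g\varepsilon^{\mu\nu}\bar\psi\tau\gamma_\mu\gamma_5t^a\psi$, and the exchange gives the second part of Eq.~(\ref{Pi6}). A line that changes between quark and gluon needs further soft quarks and has dimension at least seven.

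\subsection{The logarithm at order $\alpha_s$}\label{a2}

The tree coefficients vanish at dimension four. Anomalous dimensions therefore cannot produce a logarithm at order $\alpha_s$, and $\ln Q^2$ can only accompany a contact divergence of two currents.

Couple the current to a symmetric traceless source $h_{\mu\nu}$ in Euclidean space. A counterterm of the form $h^2$ times a dimension-four operator contains no derivative of $h$, so we may take $h$ constant. Each chiral quark then has the kinetic term $\bar\psi\gamma_aE_{a\mu}D_\mu\psi$, with $E=1\pm\tau_fh$. This is a problem with different metrics for quarks and gluons, of the kind studied in Refs.~\cite{KLP,IN}.

We absorb $\tau_f$ into $h$ and write
\[
\sigma=\mathrm{tr}\,h^2,\quad L=\ln\frac{\Lambda^2}{Q^2},\quad
\kappa=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi}.
\]
The effective Lagrangian at second order is $\mathcal L^{(2)}=-\frac12\sigma\Pi$, with $\varepsilon=h/\sqrt\sigma$.

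\paragraph{Gluon operators.}
A linear change of coordinates turns the quark loop into the ordinary vacuum polarization. For one Weyl fermion the divergence is
\[
\frac{\alpha_sL}{12\pi}\,\frac{(E^2)_{\mu\alpha}(E^2)_{\nu\beta}G^a_{\mu\nu}G^a_{\alpha\beta}}{4\det E}.
\]
The terms linear in $h$ cancel between the two chiralities. At second order we use $1/\det E=1+\sigma/2$ and the averages in an isotropic medium,
\begin{align*}
(h^2)_{\mu\alpha}G_{\mu\nu}G_{\alpha\nu}&=\mathrm{tr}(h^2T_g)+\sigma G^2/4,\\
h_{\mu\alpha}h_{\nu\beta}G_{\mu\nu}G_{\alpha\beta}&=-\mathrm{tr}(h^2T_g)-\sigma G^2/12 .
\end{align*}
Adding both chiralities gives
\begin{equation}\label{Lg}
\mathcal L_g^{(2)}=\frac{\alpha_sL}{6\pi}\Big[\frac\sigma6G^2-\frac12\mathrm{tr}(h^2T_g)\Big].
\end{equation}

\paragraph{Quark operators.}
In Feynman gauge the self-energy is
\[
g^2C_F\int\frac{d^4k}{(2\pi)^4}\frac{(\gamma E)_\mu\,(-i\gamma Ek)\,(\gamma E)_\mu}{(kE^2k)\,(k-p)^2}.
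\]
We expand to first order in $p$ and use
\[
(\gamma E)_\mu\slashed v(\gamma E)_\mu=\gamma\,(2E^2-\mathrm{tr}E^2)\,v .
\]
The divergence is $i\kappa L\,\gamma EZp$, where
\begin{equation}\label{Z}
Z=2(\mathrm{tr}E^2-2E^2)N,\qquad
N_{\mu\nu}=\overline{\hat k_\mu\hat k_\nu/(\hat kE^2\hat k)},
\end{equation}
and the bar averages over the unit sphere. The averages of two, four and six factors $\hat k$ are the sums over pairings divided by $4$, $24$ and $192$. Through second order they give
\begin{align*}
N&=\tfrac14-\tfrac16h+\tfrac1{12}h^2,\\
Z&=1-\tfrac83h+\tfrac12\sigma+\tfrac23h^2 .
\end{align*}
The first two terms of $Z$ renormalize the field and the current. The second-order part of $EZ$ is $\sigma/2-2h^2$. This matrix is traceless, so it selects the operator $-2\,\mathrm{tr}(h^2T_f)$.

A mass insertion connects the two chiralities, $E_\pm=1\pm h$. Its divergence is $\kappa L\,m\bar\psi\psi$ times
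\[
\mathrm{tr}(E_+E_-)\,
\overline{\frac{\hat kE_+E_-\hat k}{(\hat kE_+^2\hat k)(\hat kE_-^2\hat k)}}
=(4-\sigma)\Big(1-\frac{5\sigma}{12}\Big).
\]
The second-order part is $-8\sigma/3$. For the $a_2$ current $E_-=E_+$, and it is $4\sigma/3$. Thus
\begin{equation}\label{Lq}
\mathcal L_q^{(2)}=-\kappa L\Big[2\,\mathrm{tr}(h^2T_f)+\frac83\sigma\,m\bar\psi\psi\Big].
\end{equation}

\paragraph{Result.}
We sum Eqs.~(\ref{Lg}) and (\ref{Lq}) over flavours with weights $\tau_f^2$ and multiply by $-2/(\sigma L)$. In Minkowski space the non-scalar part is
\[
-\frac{\alpha_s}{6\pi}\,\varepsilon^*_{\mu\alpha}\varepsilon_\nu{}^\alpha\,(8T_q+T_g)^{\mu\nu}.
\]
Now insert $\langle T_i^{\mu\nu}\rangle=e_i(4u^\mu u^\nu-g^{\mu\nu})/3$ and
\[
-u^\mu\varepsilon^*_{\mu\alpha}\varepsilon_\nu{}^\alpha u^\nu=\frac{4-\lambda^2}{6}\frac{\mathbf q^2}{s}.
\]
This gives Eq.~(\ref{b}).

There are three checks. The term $-\frac83h$ in $Z$ is the known anomalous dimension of the non-singlet spin-two operator. The $G^2$ coefficient is the known vacuum one \cite{AS}. Finally, for $E=\mathrm{diag}(v,v,v,1)$, Eq.~(\ref{Z}) has the temporal and spatial entries
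\[
\frac{2(3v^2-1)}{(1+v)^2},\qquad\frac{2(1+v^2)(2+v)}{3v(1+v)^2}.
\]
These reproduce the full velocity dependence of Eq.~(5) of Ref.~\cite{IN}, and so test $Z$ beyond linear order.

\subsection{The pole term at order $\alpha_s$}\label{a3}

For transverse traceless $\varepsilon$, the only other spin-two structure of dimension four is $q_\mu q_\nu T^{\mu\nu}/Q^2$. Its coefficient is independent of helicity. We find it from the forward amplitude $\mathcal T$ on a parton of momentum $p$, by the usual dispersive method \cite{CHM}.

Write $q=n-xp$ with $n^2=0$, and take $\varepsilon^{\mu\nu}=\zeta^\mu\zeta^\nu$, where
\[
\slashed\zeta=\sqrt2\,\big(|n]\langle p|+|p\rangle[n|\big)/\langle pn\rangle .
\]
Since $\zeta\cdot p=\zeta\cdot q=0$, the Born amplitude vanishes, and so does the structure found in appendix~\ref{a2}. The cut at order $\alpha_s$ comes only from real emission.

Put $S=Q^2/x$ and $\hat s=(1-x)S$. The outgoing quark $k_1$ and the other parton $k_2$ satisfy
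\begin{align*}
2p\cdot k_1&=zS,& 2n\cdot k_1&=(1-z)\hat s,\\
2p\cdot k_2&=(1-z)S,& 2n\cdot k_2&=z\hat s,
\end{align*}
and $2|\zeta\cdot k_i|^2=z(1-z)\hat s$. Unitarity gives
\[
\mathrm{Im}\,\mathcal T=\frac1{16\pi}\int_0^1dz\,\overline{|\mathcal M|^2}.
\]
Below we omit the factor $gt^a$, and also $\gamma_5$, which only changes signs.

For an incoming gluon with polarization $a$,
\begin{align*}
\mathcal M=\bar u(k_1)\Big[(\zeta\cdot a)\slashed\zeta+(\zeta\cdot k_1)\Big(&\frac{\slashed a(\slashed k_1-\slashed p)\slashed\zeta}{2p\cdot k_1}\\
&+\frac{\slashed\zeta(\slashed p-\slashed k_2)\slashed a}{2p\cdot k_2}\Big)\Big]v(k_2).
\end{align*}
For $a=\zeta$, the identity $\slashed\zeta\slashed k\slashed\zeta=2(\zeta\cdot k)\slashed\zeta$ gives $\bar u\slashed\zeta v$ times a factor of modulus $1-x$. For $a=\zeta^*$, the contact term, the $\slashed k_i$ terms and the $\slashed p$ terms give $\bar u\slashed\zeta v$ times $-1$, $1-x$ and $-1$. Their sum is $-(1+x)$. Using $\sum|\bar u\slashed\zeta v|^2=2\hat s[z^2+(1-z)^2]$ and the colour factor $1/2$,
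\begin{equation}
\mathrm{Im}\,\mathcal T_g=\frac{\alpha_s}{6}\frac{Q^2}{x}(1-x)(1+x^2).
\end{equation}

For an incoming quark, in the gauge $a\cdot p=0$,
\[
\mathcal M=\bar u(k_1)\,\slashed\zeta\Big[\zeta\cdot a^*+\frac{\zeta\cdot k_2}{2p\cdot k_2}\slashed k_2\slashed a^*\Big]u(p).
\]
For $u(p)=|p\rangle$, the two gluon helicities give $|\mathcal M|^2=0$ and $2S(1-x)^2z(1-z)^2$. For $u(p)=|p]$, they give $2Sz$ and $2S(1-x)^2z^3$. Averaging over the quark helicity,
\begin{equation}
\mathrm{Im}\,\mathcal T_q=\frac{\alpha_sC_F}{4}\frac{Q^2}{x}\Big[\frac12+\frac{(1-x)^2}3\Big].
\end{equation}

In the one-loop graphs for $\mathcal T$, the factors $\zeta\cdot k$ contain only the transverse loop momentum. After Feynman parametrization they cancel one power of the denominator, which is linear in $p\cdot q$. The amplitude therefore grows at most as $p\cdot q$ times logarithms. It is even in $p\cdot q$, so one subtraction suffices, and its quadratic term is
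\[
\frac{4(p\cdot q)^2}{Q^4}\,\frac2\pi\int_0^1dx\,x\,\mathrm{Im}\,\mathcal T .
\]
This equals $(\alpha_s/\pi)(p\cdot q)^2/Q^2$ times $7/9$ for a gluon and $44/27$ for a quark. Since $\langle p|T^{\mu\nu}|p\rangle=2p^\mu p^\nu$, the Wilson coefficients are $7/18$ and $22/27$.

\subsection{Reduction of the dimension-six term}\label{a4}

We reduce the operators with the field equations, as is standard at twist four \cite{SV}. Let $H=\vec\alpha\cdot\vec\pi$, with $\pi_i=P^i$, and let $\vec\Sigma=\gamma_5\vec\alpha$. Our conventions are
\[
[\pi_i,\pi_j]=ig\epsilon_{ijk}B_k,\qquad[P_0,\pi_j]=igE_j,\qquad G_{0j}=E_j .
\]
In this subsection $\langle A\rangle$ means $\langle\psi^\dagger\tau^2A\psi\rangle$. The Dirac equation lets us replace $H$ by $P_0$ at either end of $A$. Define
\begin{align*}
U&=\langle P_0^3\rangle,\qquad C=g\langle\vec\alpha\cdot D_0\vec E\rangle,\\
Y&=\tfrac12g\langle\{\vec\Sigma\cdot\vec B,P_0\}\rangle,\qquad V_0=g\langle\vec D\cdot\vec E\rangle,\\
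V_s&=g\langle\vec\alpha\cdot(\vec D\times\vec B-D_0\vec E)\rangle .
\end{align*}
The averages $C$, $Y$ and $V_0$ are the $00$ components of the tensors in section 2, which fixes the sign of $\tilde G$. The average $V_s$ is $\sum_iV_{ii}$.

At rest, the bilinear term of Eq.~(\ref{Pi6}) contributes
\[
2\langle\varepsilon_{ij}\alpha_i\pi_j\,(H-P_0)\,\varepsilon_{kl}\alpha_k\pi_l\rangle
\]
to $c_6$. By isotropy we may average over the five polarizations, using
\[
\sum\varepsilon_{ij}\varepsilon_{kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}.
\]
The Dirac algebra gives $\alpha_iH\alpha_i=-H$ and
\begin{align*}
\pi_j\alpha_iH\alpha_j\pi_i&=H^3+2g\gamma_5\vec\pi\cdot\vec B,\\
\pi_j\alpha_iP_0\alpha_j\pi_i&=2\pi_jP_0\pi_j-HP_0H .
\end{align*}
The contribution is therefore $\frac25\mathcal B$, where
\begin{align*}
\mathcal B=\big\langle&-\tfrac12\pi_jH\pi_j-\tfrac52\pi_jP_0\pi_j+\tfrac16H^3\\
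&+\tfrac56HP_0H+g\gamma_5\vec\pi\cdot\vec B\big\rangle .
\end{align*}

Next use $H^2=\vec\pi^2-g\vec\Sigma\cdot\vec B$ and the identity $ABA=\frac12\{A^2,B\}-\frac12[A,[A,B]]$. They give $\langle HP_0H\rangle=U$ and
\begin{align*}
\langle H^3\rangle&=\langle P_0HP_0\rangle=U+\tfrac12C,\\
\mathcal N&\equiv\tfrac12\langle\{\vec\pi^2,P_0\}\rangle=U+\tfrac12C+Y,\\
\langle\pi_jP_0\pi_j\rangle&=\mathcal N+\tfrac12V_0,\\
\langle\pi_jH\pi_j\rangle&=\mathcal N+\tfrac12(C+V_s).
\end{align*}
Expanding $\{\vec\Sigma\cdot\vec B,H\}$ gives $g\langle\gamma_5\vec\pi\cdot\vec B\rangle=Y-\frac12(C+V_s)$. Hence
\begin{equation}\label{B}
\mathcal B=-2U-\tfrac{13}6C-2Y-\tfrac34V_s-\tfrac54V_0 .
\end{equation}

Let $\mathcal S$ be the average of the symmetrized spin-four operator before traces are removed. The same identities give $\mathcal S^{0000}=U$ and
\begin{align*}
\mathcal S^{00ii}&=U+\tfrac13C+\tfrac12Y+\tfrac1{12}V_0,\\
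\mathcal S^{iijj}&=\mathcal N+\tfrac16(C+V_s).
\end{align*}
The traceless part is
\begin{align*}
O_{0000}&=\mathcal S^{0000}-\tfrac34\mathcal S^{00\alpha}{}_\alpha+\tfrac1{16}\mathcal S^\alpha{}_\alpha{}^\beta{}_\beta\\
&=U+\tfrac14C+\tfrac38Y+\tfrac1{16}V_0-\tfrac1{96}V,
\end{align*}
where $V=V_0-V_s$. Eliminating $U$ from Eq.~(\ref{B}),
\[
\mathcal B=-2O_{0000}-\tfrac53C-\tfrac54Y-\tfrac{35}{48}V_s-\tfrac{55}{48}V_0 .
\]

The traces of $C_{\mu\nu}$ and $V_{\mu\nu}$ both equal $V$. The trace of $Y_{\mu\nu}$ is $-V/2$, which follows from $\bar\psi\tau^2\{\slashed P,\sigma^{\alpha\beta}G_{\alpha\beta}\}\psi=0$. With hats denoting traceless $00$ components,
\begin{align*}
C&=\hat C+\tfrac14V,& Y&=\hat Y-\tfrac18V,\\
V_0&=\hat V+\tfrac14V,& V_s&=\hat V-\tfrac34V .
\end{align*}
The scalar $V$ cancels, leaving
\[
\tfrac25\mathcal B=-\tfrac45O_{0000}-\tfrac23\hat C-\tfrac12\hat Y-\tfrac34\hat V .
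\]
The four-quark term adds $\frac13\sum_iX_{ii}=\frac13\hat X-\frac14X^\mu{}_\mu$. This proves Eqs.~(\ref{c6}) and (\ref{Om}).

As a check, take a gas of free quarks with occupation number $n_F$. Equation~(\ref{c6}) gives
\[
c_6=-\frac{24}{5\pi^2}\int dp\,p^5n_F(p).
\]
Pauli blocking gives $\rho=cs^2[1-2n_F(\sqrt s/2)]$, and therefore $c_6=-256\,c\int dp\,p^5n_F(p)$. The two agree for $c=3/(160\pi^2)$.

\begin{thebibliography}{99}
\bibitem{SVZ} M.A. Shifman, A.I. Vainshtein, V.I. Zakharov, Nucl. Phys. B \textbf{147}, 385 and 448 (1979).
\bibitem{BS} A.I. Bochkarev, M.E. Shaposhnikov, Nucl. Phys. B \textbf{268}, 220 (1986).
\bibitem{HKL} T. Hatsuda, Y. Koike, S.H. Lee, Nucl. Phys. B \textbf{394}, 221 (1993).
\bibitem{MGH} H. Matsuda, P. Gubler, K. Hattori, arXiv:2605.27347.
\bibitem{Park} I.W. Park et al., arXiv:2601.22898.
\bibitem{AS} T.M. Aliev, M.A. Shifman, Phys. Lett. B \textbf{112}, 401 (1982).
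\bibitem{Chen} W. Chen, Z.-X. Cai, S.-L. Zhu, arXiv:1107.4949.
\bibitem{LLJ} S.-H. Li, W.-Y. Lai, H.-Y. Jin, arXiv:2512.16637.
\bibitem{Azizi} K. Azizi et al., arXiv:1410.5237.
\bibitem{Sungu} J.Y. S\"ung\"u, A. T\"urkan, E. Sertbakan, E. Veli Veliev, arXiv:2005.11526.
\bibitem{CH} S. Caron-Huot, Phys. Rev. D \textbf{79}, 125009 (2009), arXiv:0903.3958.
\bibitem{DEI} M. Dey, V.L. Eletsky, B.L. Ioffe, Phys. Lett. B \textbf{252}, 620 (1990).
\bibitem{EI} V.L. Eletsky, B.L. Ioffe, Phys. Rev. D \textbf{51}, 2371 (1995), hep-ph/9405371.
\bibitem{LP} F. Le Diberder, A. Pich, Phys. Lett. B \textbf{289}, 165 (1992).
\bibitem{Guo} D. Guo, C.-Q. Pang, Z.-W. Liu, X. Liu, Phys. Rev. D \textbf{99}, 056001 (2019).
\bibitem{JAM} N.Y. Cao, P.C. Barry, N. Sato, W. Melnitchouk, arXiv:2103.02159.
\bibitem{GL} J. Gasser, H. Leutwyler, Phys. Lett. B \textbf{184}, 83 (1987).
\bibitem{KLP} V.A. Kosteleck\'y, C.D. Lane, A.G.M. Pickering, hep-th/0111123.
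\bibitem{IN} H. Isobe, N. Nagaosa, arXiv:1205.2427.
\bibitem{CHM} N. Christ, B. Hasslacher, A.H. Mueller, Phys. Rev. D \textbf{6}, 3543 (1972).
\bibitem{SV} E.V. Shuryak, A.I. Vainshtein, Nucl. Phys. B \textbf{199}, 451 (1982).
\end{thebibliography}
\end{document}
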